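\documentclass[12pt, a4paper]{amsart}

\usepackage[textwidth=420pt, centering]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Qtr}{\QQ^{\mathrm{tr}}}
\newcommand{\Ktr}{K^{\mathrm{tr}}}
\newcommand{\Kcyc}{K^{\mathrm{cyc}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\dist}{dist}
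\DeclareMathOperator{\supp}{supp}

\title[A Lehmer-type bound for the canonical height]{A Lehmer-type bound for
the Call--Silverman height over cyclotomic and totally real extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T^2 + c$ be postcritically finite over a number field $K$, with
$c \ne -2, 0$. We prove that all but finitely many numbers of degree at most
$D$ over the cyclotomic closure of $K$ have Call--Silverman height at least
$C/D$, where $C > 0$ is an absolute constant. The order $1/D$ is optimal. The
bound persists over the compositum of $K$ with all totally real fields. With a
constant depending only on the map, it holds for every polynomial whose Julia
set is not contained in a circle. The proof uses arithmetic intersection
theory and positive closed currents.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a lower bound of the order predicted by Lehmer's problem for
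canonical heights over cyclotomic closures, with finitely many exceptions in
each degree. For postcritically finite quadratic polynomials, the constant
depends neither on the polynomial nor on the ground field.

Let $K \subseteq \overline\QQ$ be a number field and let $f \in K(T)$ have
degree $d \ge 2$. Write $f^n$ for its $n$th iterate and $h$ for the absolute
logarithmic Weil height. The \textit{canonical height} of Call and
Silverman~\cite{CS93} is
\[
    \hat h_f(\alpha) = \lim_{n \to \infty} d^{-n} h(f^n(\alpha)).
\]
It vanishes at the \textit{preperiodic} points, which are those with finite
orbit, and is positive at the remaining, \textit{wandering}, points. The
polynomial $T^2 + c$ is \textit{postcritically finite} (PCF) if the orbit of
$0$ is finite.

Let $\Kcyc$ be the field generated over $K$ by all roots of unity. Let $\Qtr$
be the field of all totally real numbers and put $\Ktr = K\Qtr$. The real and
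imaginary parts of a root of unity are totally real, so
\begin{equation}\label{eqn:inclusion}
    \Kcyc \subseteq K(\sqrt{-1})^{\mathrm{tr}}.
\end{equation}

Cangini~\cite[Theorem~1.1]{Can26a} proved that if $2$ is unramified in $K$ and
$f(T) = T^2 + c \in K[T]$ is PCF, then $\hat h_f$ is bounded below by a
constant $C(K, f) > 0$ on the wandering algebraic integers of $\Kcyc$. We
prove the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C > 0$ with the following property. Let $K$ be
a number field, let $f(T) = T^2 + c \in K[T]$ be PCF with
$c \notin \{-2, 0\}$, and let $D \in \NN$. Then
\[
    \hat h_f(\alpha) \ge \frac{C}{D}
\]
for all but finitely many $\alpha \in \overline\QQ$ with
$[\Kcyc(\alpha) \colon \Kcyc] \le D$. The same holds with $\Ktr$ in place
of~$\Kcyc$.
\end{thm}

Only the value of $C$ can be improved. Indeed, $c$ is an algebraic integer
whose conjugates have modulus at most $2$, and this gives
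$\hat h_f(\zeta) \le \log 3$ for every root of unity $\zeta$. If
$2^n \le D < 2^{n + 1}$, the infinitely many $\alpha$ for which $f^n(\alpha)$
is a root of unity have degree at most $D$ over $\Kcyc$ and satisfy
$\hat h_f(\alpha) \le 2\log(3)/D$.

The two excluded parameters are covered by the relative Dobrowolski bound of
Amoroso and Zannier~\cite{AZ00}, because $\hat h_{T^2} = h$ and
$\hat h_{T^2 - 2}(u + u^{-1}) = 2h(u)$. We thus recover Cangini's theorem in
every relative degree, without its hypotheses on ramification and integrality.

\begin{corollary}\label{cor:gap}
Let $K$ be a number field, let $f(T) = T^2 + c \in K[T]$ be PCF and let
$D \in \NN$. Then $\hat h_f$ is bounded below by a positive constant on the
wandering points of degree at most $D$ over $\Kcyc$.
\end{corollary}

Postcritical finiteness is used only to make the constant absolute. What the
proof needs is a condition on the shape of the Julia set. Lines count as
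circles throughout.

\begin{thm}\label{thm:general}
Let $f \in \overline\QQ(T)$ have degree at least $2$. Suppose that, for some
embedding $\tau \colon \overline\QQ \to \CC$, the Julia set of $\tau(f)$ is
neither $\PP^1(\CC)$ nor contained in a circle. There exists $C = C(f) > 0$
such that, for every number field $K$ with $f \in K(T)$ and every $D \in \NN$,
all but finitely many $\alpha$ with $[\Ktr(\alpha) \colon \Ktr] \le D$ satisfy
$\hat h_f(\alpha) \ge C/D$.
\end{thm}

The Julia set of a polynomial is never $\PP^1(\CC)$. The next result shows
that the other hypothesis is necessary, so Theorem~\ref{thm:general} covers
all the polynomials for which its conclusion is true.

\begin{thm}\label{thm:classification}
Let $K$ be a number field and let $f \in K(T)$ have degree at least $2$. The
following are equivalent.
\begin{itemize}
    \item[(i.)] For some $\tau \colon K \to \CC$, the Julia set of $\tau(f)$
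    is not contained in a circle.
    \item[(ii.)] For every $D \in \NN$ there exists $\varepsilon > 0$ such
    that only finitely many $\alpha$ satisfy
    $[\Ktr(\alpha) \colon \Ktr] \le D$ and $\hat h_f(\alpha) < \varepsilon$.
    \item[(iii.)] Every finite extension of $\Ktr$ contains only finitely many
    preperiodic points.
\end{itemize}
\end{thm}

\subsection{Context and motivation: relative Lehmer problems}

The Dynamical Lehmer Conjecture~\cite[Conjecture~3.25]{Sil07} has the
following natural relative form.

\begin{conj}\label{conj:lehmer}
Let $f \in K(T)$ have degree at least $2$. There exists $C = C(K, f) > 0$ such
that every wandering $\alpha$ satisfies
$\hat h_f(\alpha) \ge C/[\Kcyc(\alpha) \colon \Kcyc]$.
\end{conj}

For the Weil height, Amoroso and Dvornicich~\cite{AD00} settled the case of
relative degree one over $\QQ$. Amoroso and Zannier~\cite{AZ00} obtained the
conjectured bound up to a power of the logarithm, even over the maximal
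abelian extension $K^{\mathrm{ab}}$.

For other maps, after work of Looper~\cite{Loo21} and Cangini~\cite{Can26a},
Ferraguti and Pagano~\cite{FP26} proved a height gap on $K^{\mathrm{ab}}$ for
every rational map; see also~\cite{JSX26}. This contains the case $D = 1$ of
Corollary~\ref{cor:gap}. Their constant depends on $K$ and $f$, and they give
no estimate in terms of the relative degree. Such an estimate is due to
Cangini~\cite{Can26b}, who proved an explicit bound of order $D^{-2}$ over
$\QQ^{\mathrm{cyc}}$ for all wandering algebraic integers when
$f(T) = T^2 - 1$. In terms of the larger quantity $D = [K(\alpha) \colon K]$,
Habegger and Schmidt~\cite{HS24} obtained $D^{-2}$ for certain PCF
polynomials, and Mello~\cite{Mel26} obtained
$D^{-1}\exp(-O(\sqrt{\log 3D}))$ for $T^2 + c$ with $c$ integral.

Theorems~\ref{thm:main} and~\ref{thm:general} reach the order $1/D$ with no
logarithmic loss, and their constants do not depend on $K$. They do not prove
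Conjecture~\ref{conj:lehmer}, since we have no control over the finite
exceptional sets, which depend on $K$, $f$ and $D$. The constant $C$ comes
from a compactness argument and is not explicit. The method does not apply to
$K^{\mathrm{ab}}$ for a general number field $K$.

The height gap on $\Qtr$ goes back to Schinzel~\cite{Sch73}.
Pottmeyer~\cite{Pot13} proved that $\hat h_f$ has a gap on $\Qtr$ exactly when
some conjugate of $f$ has a nonreal Julia set.
Theorem~\ref{thm:classification} is the counterpart for finite extensions.
These behave differently: the Weil height has no gap on $\Qtr(\sqrt{-1})$,
see~\cite{ADZ14}, and~\cite{Pot16} for further finite extensions.

\subsection{Proof strategy}

The proofs in~\cite{AD00, Can26a, FP26} compare a point with its image under a
Frobenius or inertia element. We use complex conjugation, which permutes the
conjugates of $\alpha$ over $\Qtr$, and we work with all of these conjugates
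at once.

Suppose that infinitely many points of relative degree at most $D$ have height
less than $\varepsilon$, where $\varepsilon D$ is very small. Their sets of
conjugates sweep out a variety of positive dimension. The arithmetic form, due
to Ikoma~\cite{Iko15}, of the duality theorem of~\cite{BDPP13} replaces the
points by an ample Hermitian line bundle. The same duality is applied to small
points in~\cite{QY24, Sza23}. The Hodge index theorem~\cite{YZ17} then gives
an equidistribution estimate in the style of Favre and
Rivera-Letelier~\cite{FRL06}. It is essential that this estimate does not
depend on the dimension or the degree of the variety.

Next we choose $n$ with $d^n$ much larger than $D$ and much smaller than
$1/\varepsilon$. We magnify by $f^n$ the conjugates that lie near a given one,
and pass to a limit. Two conjugates rarely collide at this scale. We deduce
that nearby conjugates move almost rigidly along the variety. As the Julia set
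has no local translation symmetry, the limiting configurations must be atomic.

We can then match each conjugate with its mirror image. A second magnification
turns the matching into a positive closed current with positive Lelong numbers
at the points $(z, \bar z)$, for $z$ in a piece of the Julia set. By Siu's
theorem~\cite{Siu74}, this piece lies on a real analytic curve. A theorem of
Eremenko and van Strien~\cite{EvS11} gives a contradiction.

\subsection{Outline}

Section~\ref{sec:julia} collects what we need about Julia sets. The
equidistribution estimate is proved in Section~\ref{sec:equidistribution}. In
Section~\ref{sec:configurations} we construct the limiting configurations,
show that they are atomic, and build the current. The three theorems are
deduced in Section~\ref{sec:proofs}.

\section{Julia sets}\label{sec:julia}

We write $\DD(z, r)$ for an open disk and $\DD_r = \DD(0, r)$. We normalize
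$dd^c = \frac{\sqrt{-1}}{\pi}\partial\bar\partial$, and we put
$\Dir(u; V) = \frac{\sqrt{-1}}{\pi}\int_V \partial u \wedge \bar\partial u$ and
$\Dir(u) = \Dir(u; \CC)$ for real $u$. This integral is conformally invariant.

Fix $f_0 \in \CC(T)$ of degree $d \ge 2$, with Julia set $\J$ and equilibrium
measure $\mu = \mu_{f_0}$. Constants implied by $\ll$ may depend on $f_0$. We
use the following standard facts; see~\cite{DS10, Mil06}. The set $\J$ is
perfect, it has empty interior unless it is $\PP^1(\CC)$, and the backward
orbit of each of its points is dense in it. The measure $\mu$ is ergodic, has
support $\J$, and satisfies $f_0^*\mu = d \cdot \mu$. Its potentials are
H\"older continuous, so $\mu(\DD(z, r)) \ll r^\gamma$ for some $\gamma > 0$.
Finally, $\mu_f - \mu = dd^c V_f$, where $V_f \to 0$ uniformly as $f \to f_0$
among maps of degree $d$. As $\Dir(V_f) \le 2\|V_f\|_\infty$, we have
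\begin{equation}\label{eqn:continuity}
    \Bigl| \int u \, d\mu_f - \int u \, d\mu \Bigr|^2
    \le 2\|V_f\|_\infty \Dir(u)
    \qquad \text{for all } u \in C_c^\infty(\CC).
\end{equation}

\subsection{Inverse branches}

Let $U \subseteq \CC$ be a disk. A \textit{regular branch of order} $n$ of a
map $f$ of degree $d$ is a holomorphic $g \colon U \to \CC$ such that
$f^n \circ g = \mathrm{id}$ and $f^j \circ g$ omits $\infty$ for
$0 \le j \le n$. These branches are injective, have pairwise disjoint images,
and satisfy $\mu_f(g(A)) = d^{-n}\mu_f(A)$. The following count is
Lyubich's~\cite{Lyu83}.

\begin{lemma}\label{lemma:branches}
There is a disk $U$ centered on $\J$ such that every $f$ close to $f_0$ has at
least $d^n/2$ regular branches of order $n$, for all $n \ge 0$.
\end{lemma}
\begin{proof}
Choose $U$ so that its closure avoids the critical values of $f_0^4$ and the
points $f_0^j(\infty)$ for $0 \le j \le 4$. This persists for $f$ near $f_0$.
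The number $a_n$ of regular branches is then $d^n$ for $n \le 4$. At most
$2d - 2$ images of order $n$ contain a critical value of $f$, and at most one
image of order $n + 1$ contains $\infty$. So $a_{n + 1} \ge d a_n - 2d^2$,
which gives $a_n/d^n \ge 1 - 4d^{-3} \ge 1/2$.
\end{proof}

From now on we use an affine coordinate in which $U = \DD_R$. By Koebe's
distortion theorem we can take $R$ so large that every injective holomorphic
$g \colon U \to \CC$ satisfies
\begin{equation}\label{eqn:koebe}
    |g'(z)/g'(0) - 1| \le 1/10 \qquad \text{for all } z \in \DD_{10}.
\end{equation}
Put $r_g = |g'(0)|$. Then $g$ multiplies distances in $\DD_{10}$ by a factor
between $0.9 r_g$ and $1.1 r_g$. In particular,
\begin{equation}\label{eqn:disks}
    g(\DD_4) \subseteq \DD(z, 6r_g) \subseteq g(\DD_{10})
    \qquad \text{for all } z \in g(\DD_1).
\end{equation}
Let $G_m$ be the union of the sets $g(\DD_1)$, where $g$ runs over the regular
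branches of $f_0$ of order $m$ with $r_g \le 1$.

\begin{lemma}\label{lemma:good-times}
For $\mu$-almost every $z$ and all $k$ large in terms of $z$, there exists
$m \in [k, 2k]$ with $z \in G_m$. The corresponding branches satisfy
$r_g \to 0$ as $k \to \infty$.
\end{lemma}
\begin{proof}
If $z \in \J \cap g(\DD_1)$ and $g$ has order $m$, then
$\mu(\DD(z, 6r_g)) \le d^{-m}$ by~\eqref{eqn:disks}. Hence $r_g \to 0$ as
$m \to \infty$. So it is enough to treat the sets $G_m'$ defined without the
condition $r_g \le 1$.

The natural extension of $(f_0, \mu)$ is an ergodic shift on the space of
orbits $(z_j)_{j \in \ZZ}$. The events $\{z_{-m} \in G_m'\}$ decrease with $m$
and have measure at least $\mu(\DD_1)/2$. So their intersection has positive
measure. By Birkhoff's theorem, almost every orbit visits this intersection
along a set of times with a positive density. Such a set meets $[k, 2k]$ for
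all large $k$, and a visit at time $m$ implies $z_0 \in G_m'$.
\end{proof}

\subsection{Auxiliary lemmas}

If $\mu(A) > 0$, write $\langle u \rangle_A = \mu(A)^{-1}\int_A u \, d\mu$.

\begin{lemma}\label{lemma:poincare}
Let $A$ be a Borel set with $\mu(A) > 0$.
\begin{itemize}
    \item[(i.)] If $A \subseteq \DD_4$ and $u \in C_c^\infty(\DD_4)$, then
    $\langle u \rangle_A^2 \ll (1 - \log\mu(A))\Dir(u)$.
    \item[(ii.)] If $A \subseteq \DD_1$ and $u$ is smooth on $\DD_2$, then
    $(\langle u \rangle_{\DD_1} - \langle u \rangle_A)^2
    \ll (1 - \log\mu(A))\Dir(u; \DD_2)$.
\end{itemize}
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $\langle u \rangle_A^2$ is at most
$\Dir(u)$ times the Green energy of $\mu|_A/\mu(A)$ in $\DD_4$. The Green
function is at most $\log(8/|z - w|)$, and a disk of radius $r$ has mass
$\ll \min\{1, r^\gamma/\mu(A)\}$. This proves (i.). For (ii.), subtract from
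$u$ its Lebesgue mean on $\DD_2$ and multiply by a fixed function in
$C_c^\infty(\DD_2)$ that equals $1$ on $\DD_1$. By Poincar\'e's inequality the
result has Dirichlet integral $\ll \Dir(u; \DD_2)$. Now apply (i.) to $A$ and
to $\DD_1$.
\end{proof}

\begin{thm}[Eremenko--van Strien, {\cite[Theorem~1]{EvS11}}]\label{thm:evs}
If all repelling cycles of $f_0$ have real multipliers, then $\J$ is contained
in a circle or $f_0$ is a Latt\`es map.
\end{thm}

Call $o \in \J \cap \CC$ a \textit{spiral point} if there are an injective
holomorphic map $\Psi \colon \DD_1 \to \CC$ with $\Psi(0) = o$, a number
$\lambda \in \CC \setminus \RR$ with $|\lambda| > 1$, an exponent $\gamma' > 0$
and a measure $\tilde\mu$ on $\CC$ such that
\[
    \tilde\mu = \Psi^*\mu \text{ on } \DD_1
    \quad \text{and} \quad
    \tilde\mu(\lambda A) = |\lambda|^{\gamma'}\tilde\mu(A)
    \text{ for all Borel sets } A.
\]
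The support $\tilde\J$ of $\tilde\mu$ then satisfies
$\lambda\tilde\J = \tilde\J$ and $\Psi^{-1}(\J) = \tilde\J \cap \DD_1$.

\begin{lemma}\label{lemma:spiral}
Suppose that $\J$ is not contained in a circle.
\begin{itemize}
    \item[(i.)] If $\J \ne \PP^1(\CC)$, then spiral points are dense in $\J$.
    \item[(ii.)] If a disk $V$ meets $\J$, then no nonzero real analytic
    function on $V$ vanishes on $\J \cap V$.
\end{itemize}
\end{lemma}
\begin{proof}
Both claims are trivial if $\J = \PP^1(\CC)$. Otherwise $f_0$ is not a
Latt\`es map, and Theorem~\ref{thm:evs} gives a repelling point of some period
$l$ with multiplier $\lambda_0 \notin \RR$. Let $\Psi_0$ be a linearizing
chart, so that $f_0^l(\Psi_0(y)) = \Psi_0(\lambda_0 y)$. Suppose that
$f_0^j(o) = \Psi_0(0)$, with local degree $e$. Choose a chart $\Psi$ at $o$
with $f_0^j(\Psi(y)) = \Psi_0(y^e)$, and choose $\lambda$ with
$\lambda^e = \lambda_0$. Then $\lambda \notin \RR$ and
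$f_0^j(\Psi(\lambda y)) = f_0^{j + l}(\Psi(y))$. So multiplication by
$\lambda$ scales $\Psi^*\mu$ by $d^l$ near $0$. We extend the measure to $\CC$
by this rule and rescale the chart. As such points $o$ are dense in $\J$, we
obtain (i.).

Suppose that (ii.) fails. Take a spiral point $o \in V$ and expand the
function in its chart. If $y \in \tilde\J \setminus \{0\}$, the function
vanishes at $\lambda^{-j}y$ for all large $j$, and the directions of these
points accumulate at the direction of $y$. So the homogeneous part of lowest
degree vanishes at $y$. Hence $\tilde\J$ lies in finitely many lines through
$0$. Near a second spiral point $o' \ne o$ close to $o$, the set $\J$
therefore lies on a single smooth curve. In the chart at $o'$, consecutive
terms of a sequence $\lambda^{-j}y$ make a fixed angle that is not a multiple
of $\pi$. Such a sequence cannot lie on a smooth curve through $0$.
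\end{proof}

The next lemma expresses the absence of small translation symmetries.

\begin{lemma}\label{lemma:translation}
Suppose that $\J$ is neither $\PP^1(\CC)$ nor contained in a circle. There
exist $\beta, \delta \in (0, 1/20)$ and $\gamma' > 0$ with the following
property. Put $Z_b = \{z \in \CC \colon \dist(z + b, \J) \ge \delta|b|\}$. If
$m \ge 1$, $0 < |b| \le \beta^m$ and $u \in C_c^\infty(\CC)$ is nonnegative,
then
\[
    \int_{G_m} u \, d\mu
    \ll |b|^{-\gamma'}\int_{Z_b} u \, d\mu
    + \bigl( d^{-m}\log(1/|b|)\Dir(u) \bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Fix a spiral point in $\DD_1$ and rescale its chart so that
$\Psi(\DD_1) \subseteq \DD_1$. The set of $v \in \CC$ with
$\tilde\J + v \subseteq \tilde\J$ is a closed additive semigroup, stable under
multiplication by $\lambda^{\pm 1}$. Suppose that it contains some $v \ne 0$.
Then it contains a ray, obtained as a limit of the sets $\NN\lambda^{-j}v$,
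and the images of this ray under all powers of $\lambda$. Since
$\lambda \notin \RR$, these rays generate $\CC$ as a semigroup. This is
impossible because $\J$ has empty interior.

So for every $v \ne 0$ there is $y \in \tilde\J$ with
$y + v \notin \tilde\J$. By compactness, finitely many $y$ suffice for
$1 \le |v| \le |\lambda|$. Scaling by powers of $\lambda$, we find
$\delta \in (0, 1/20)$ such that for every $v \ne 0$ there is
$y \in \tilde\J$ with
\[
    |y| \ll |v|, \qquad
    \dist(y + v, \tilde\J) \ge 4\delta|v|, \qquad
    \tilde\mu(\DD(y, \delta|v|)) \gg |v|^{\gamma'}.
\]

Let $g$ be one of the branches defining $G_m$. Put $\Psi_g = g \circ \Psi$ and
$v = b/\Psi_g'(0)$. We have $\Lambda^{-m} \le r_g \le 1$, where $\Lambda$ is
the maximum of the spherical derivative of $f_0$. So
$|b| \ll |v| \ll (\beta\Lambda)^m$, and $|v|$ is uniformly as small as we wish
if $\beta$ is small. By Koebe's theorem,
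$\Psi_g(w) = \Psi_g(0) + \Psi_g'(0)(w + O(|w|^2))$ for $|w| \le 1/2$. Thus,
for $y' \in \DD(y, \delta|v|)$, every point of
$\DD(\Psi_g(y') + b, \delta|b|)$ has the form $\Psi_g(w)$ with
$|w - y - v| < 3\delta|v|$, and so lies outside $\J$.

Hence the set $A_g = \Psi(\DD(y, \delta|v|))$ satisfies
$g(A_g) \subseteq Z_b$ and $\mu(A_g) \gg |b|^{\gamma'}$.
Lemma~\ref{lemma:poincare}(ii.), applied to $u \circ g$ and $A_g$, gives
\[
    \int_{g(\DD_1)} u \, d\mu
    \ll |b|^{-\gamma'}\int_{g(A_g)} u \, d\mu
    + d^{-m}\bigl( \log(1/|b|)\Dir(u; g(\DD_2)) \bigr)^{1/2}.
\]
There are at most $d^m$ branches and their images are disjoint. Summing and
using the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Equidistribution and the Hodge index theorem}
\label{sec:equidistribution}

\subsection{Arithmetic intersection theory}

We use adelic line bundles in the sense of~\cite{Zha95}. If $F$ is a
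continuous real function on the complex points of a variety, invariant under
complex conjugation, then $\overline\cO(F)$ denotes the trivial bundle with
archimedean norm $\|1\| = e^{-F}$. A Hermitian $\QQ$-line bundle is
\textit{pseudoeffective} if its sum with every big one is big.

\begin{thm}[Ikoma, {\cite[Theorem~6.4]{Iko15}}]\label{thm:ikoma}
Let $\mathcal Y$ be a normal, generically smooth, projective arithmetic
variety of dimension $r + 1$. Let $\overline M$ be a continuous Hermitian
$\QQ$-line bundle on $\mathcal Y$ that is not pseudoeffective. There are a
birational morphism $p \colon \mathcal Y' \to \mathcal Y$ from an arithmetic
variety of the same kind and an ample smooth Hermitian line bundle
$\overline A$ on $\mathcal Y'$ such that
$p^*\overline M \cdot \overline A^r < 0$.
\end{thm}

\begin{thm}[Yuan--Zhang, {\cite[Theorem~1.3]{YZ17}}]\label{thm:hodge}
Let $\overline P$ and $\overline A$ be adelic $\QQ$-line bundles on a normal
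projective variety of dimension $r \ge 1$ over a number field. Suppose that
$\overline P$ is integrable, $\overline A$ is nef, $A$ is big and
$P \cdot A^{r - 1} = 0$. Then
$\overline P^2 \cdot \overline A^{r - 1} \le 0$.
\end{thm}

\subsection{The estimate}

Let $K$ be a number field and let $f \in K(T)$ have degree $d \ge 2$. Let $B$
be $\PP^1_K$, regarded as a scheme over $\QQ$. Then $B(\CC)$ is a disjoint
union of \textit{spheres}, one for each $\tau \colon K \to \CC$, and complex
conjugation $x \mapsto \bar x$ acts on it. In this section $\mu_f$ is the
measure on $B(\CC)$ that equals $\mu_{\tau(f)}$ on the sphere of $\tau$.

\begin{prop}\label{prop:family}
Suppose that infinitely many $\alpha$ satisfy
$[\Ktr(\alpha) \colon \Ktr] \le D$ and $\hat h_f(\alpha) < \varepsilon$. Then
there exists $N \in \NN$ with the following property.

Let $\phi \colon B(\CC)^N \to \RR_{\ge 0}$ be continuous and symmetric, and
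suppose that $\phi$ vanishes on the tuples whose entries are permuted by
complex conjugation. There exist a compact complex manifold $X$ of pure
dimension $r \ge 1$, a smooth closed positive $(r - 1, r - 1)$-form $S$ and a
finite measure $\nu$ on $X$, and holomorphic maps
$x_1, \dots, x_N \colon X \to B(\CC)$ such that:
\begin{itemize}
    \item[(i.)] every fiber of every $x_i$ is a divisor of $S$-volume $1$;
    \item[(ii.)] on each connected component of $X$, at most $D$ of the maps
    take values in any given sphere, and if $x_i$ and $x_j$ do so for
    $i \ne j$, then $x_j - x_i$ is a holomorphic map to $\PP^1(\CC)$ that is
    not identically zero;
    \item[(iii.)] $\int \phi(x_1, \dots, x_N) \, d\nu \le 1$;
    \item[(iv.)] for every $i$ and every smooth $F \colon X \to \RR$, writing
    $\cE(F) = \int dF \wedge d^cF \wedge S$,
    \[
        \Bigl| \int F \, d\nu - \int F \, x_i^*\mu_f \wedge S \Bigr|^2
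        \le 6\varepsilon [K \colon \QQ] \, \cE(F).
    \]
\end{itemize}
\end{prop}
\begin{proof}
\textsc{Step 1: The variety.}
Regard each $\alpha$ as a point of $B(\overline\QQ)$ and consider its orbit
under $\Gal(\overline\QQ/\Qtr)$. The orbit has at most $D$ points above each
embedding of $K$. Under every embedding $\overline\QQ \to \CC$ it becomes a
set stable under complex conjugation. Infinitely many of these orbits have the
same size $N$, and they define points $\xi \in \Sym^N(B)(\Qtr)$. Let $Y$ be an
irreducible component, of dimension $r \ge 1$, of the Zariski closure of these
points over $\QQ$. The points $\xi$ that lie on $Y$ are dense in it.

Over a dense normal open subset of $Y$, the universal divisor is an \'etale
cover of degree $N$. It is irreducible, since Galois acts transitively on its
fiber above a point $\xi$. Let $Y_1$ be its Galois closure. We obtain distinct
rational maps $x_1, \dots, x_N$ from $Y_1$ to $B$, which $\Gal(Y_1/Y)$
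permutes transitively. They are nonconstant because $r \ge 1$.

\textsc{Step 2: The polarization.}
Let $\overline L$ be the canonical adelic line bundle of $f$ on
$B$~\cite{Zha95}. It is nef, its height is $\hat h_f$, and its archimedean
curvature is $\mu_f$. Let $\pi_l \colon B \to \PP^1_\QQ$ be $f^l$ followed by
the projection, and let $\overline{\cO(1)}$ carry the metric defining the Weil
height. The metrics of $d^{-l}\pi_l^*\overline{\cO(1)}$ agree with those of
$\overline L$ outside a fixed finite set of places of $\QQ$, and they converge
uniformly to them at these places. Fix $l$ such that the sum over all places
of the uniform distances is at most $\varepsilon/2$.

Metrize $\cO(1)$ on $\PP^N_\ZZ = \Sym^N \PP^1_\ZZ$ by the Mahler measure of
binary forms. Its pullback to $(\PP^1_\ZZ)^N$ is the sum of the $N$ copies of
$\overline{\cO(1)}$. Choose a normal, generically smooth, projective
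arithmetic variety $\mathcal Y$ whose generic fiber maps birationally onto $Y$
and to which $\Sym^N\pi_l$ extends. Let $\overline M$ be $(Nd^l)^{-1}$ times
the pullback of this bundle to $\mathcal Y$. Its height at the points $\xi$ is
at most $3\varepsilon/2$.

Put $\phi_1(x) = 3\varepsilon[K \colon \QQ](\phi(x) + \phi(\bar x))$ and
$\overline M_1 = \overline M + \overline\cO(\phi_1 - 2\varepsilon)$. As
$\phi_1$ vanishes at all conjugates of $\xi$, the $\overline M_1$-height of
$\xi$ is at most $-\varepsilon/2$. We claim that $\overline M_1$ is not
pseudoeffective. Let $\overline H$ be ample. Since $M$ is big on the generic
fiber, the $\overline H$-height is bounded on a dense set of the points $\xi$.
For a small rational $s > 0$, the height of $\overline M_1 + s\overline H$ is
then negative on a dense set. So no multiple of this bundle has a nonzero
small section, and the claim follows. Let $\mathcal Y'$ and $\overline A$ be
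given by Theorem~\ref{thm:ikoma}.

Normalize $\mathcal Y'_\QQ$ in the function field of $Y_1$. The $x_i$ are
morphisms on the normalization, because $B^N \to \Sym^N B$ is finite. Pass to
a resolution on which the differences of the affine coordinates of the $x_i$
are morphisms to $\PP^1$ as well. Let $X$ be its set of complex points. The
number of entries in a given sphere is locally constant on $\Sym^N(B)(\CC)$,
and every component of $Y(\CC)$ contains a conjugate of some $\xi$. Every
component of $X$ is Zariski dense over $\QQ$. These two facts give (ii.).

We keep the notation $\overline A$ for the pullback, which is nef with $A$
big. Let $\omega$ be its curvature form, and put
$\overline L_i = x_i^*\overline L$. By transitivity, the numbers
$\overline L_i \cdot \overline A^r$ and $e_1 = L_i \cdot A^{r - 1} > 0$ do not
depend on $i$. Put $e_2 = A^r = \int_X \omega^r$. The inequality
$\overline M_1 \cdot \overline A^r < 0$, the projection formula and the choice
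of $l$ give
\begin{equation}\label{eqn:small}
    \overline L_i \cdot \overline A^r + \int_X \phi_1 \, \omega^r
    \le 3\varepsilon e_2.
\end{equation}
Both terms on the left are nonnegative. Define
\[
    S = \frac{[K \colon \QQ]}{e_1}\,\omega^{r - 1},
    \qquad
    \nu = \frac{[K \colon \QQ]}{e_2}\,\omega^r.
\]
Then (iii.) follows from~\eqref{eqn:small}. A fiber of $x_i$ above a point of
$B(\CC)$ has $A$-degree $e_1/[K \colon \QQ]$, which gives (i.).

\textsc{Step 3: The inequality.}
Both measures in (iv.) and the convex functional $\cE$ are invariant under
complex conjugation. So we may assume that $F$ is invariant. Apply
Theorem~\ref{thm:hodge} to
$\overline P = \overline L_i - (e_1/e_2)\overline A + \overline\cO(F)$.
Expand, discard the nonnegative terms
$\overline L_i^2 \cdot \overline A^{r - 1}$ and
$(e_1/e_2)^2\overline A^{r + 1}$, multiply by $[K \colon \QQ]/e_1$ and
use~\eqref{eqn:small}. We obtain
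\[
    2\Bigl( \int F \, x_i^*\mu_f \wedge S - \int F \, d\nu \Bigr)
    \le 6\varepsilon[K \colon \QQ] + \cE(F).
\]
Applying this to all real multiples of $F$ yields (iv.).
\end{proof}

We fix a smooth volume form on $X$, against which functions are integrated.
For a $(1, 0)$-form $\varpi$, let $|\varpi|^2$ be the density of
$\frac{\sqrt{-1}}{\pi}\varpi \wedge \overline\varpi \wedge S$. This defines a
pointwise Hermitian seminorm, and $\cE(F) = \int |\partial F|^2$.

\section{Local configurations}\label{sec:configurations}

Let $f_0$ be as in Section~\ref{sec:julia}, with $\J$ not contained in a
circle. Throughout this section we suppose that for every $t \in \NN$ we are
given a number field $K$, a map $f \in K(T)$ of degree $d$, an integer $D$ and
a nonempty set $\cT$ of embeddings $K \to \CC$. We put
$\theta = |\cT|/[K \colon \QQ]$ and assume the following.
\begin{itemize}
    \item[(H1)] $\tau(f) \to f_0$ as $t \to \infty$, uniformly in
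    $\tau \in \cT$.
    \item[(H2)] Infinitely many $\alpha$ satisfy
    $[\Ktr(\alpha) \colon \Ktr] \le D$ and
    $\hat h_f(\alpha) < \varepsilon$, where $\varepsilon = \theta/(tD)$.
    \item[(H3)] Either $\J \ne \PP^1(\CC)$, or $D$ does not depend on $t$.
\end{itemize}
We will reach a contradiction in Section~\ref{sec:proofs}. The index $t$ is
mostly suppressed, and implied constants never depend on it. Choose $n$ with
$\sqrt t D \le d^n < d\sqrt t D$. Then
\begin{equation}\label{eqn:scales}
    D/d^n \to 0
    \quad \text{and} \quad
    \varepsilon d^n/\theta \to 0.
\end{equation}

\subsection{The limit measure}

On the spheres of $\cT$ we use the affine coordinate fixed in
Section~\ref{sec:julia}. A \textit{cell} $a$ consists of an embedding
$\tau \in \cT$ and a regular branch $g_a$ of $\tau(f)$ of order $n$. We view
$g_a(U)$ in the sphere of $\tau$ and write $\mu_a = \mu_{\tau(f)}$. Let $N$ be
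given by Proposition~\ref{prop:family} and put $M = N|\cT|d^n$. For large $t$,
the number of pairs $(a, i)$ with $1 \le i \le N$ lies between $M/2$ and $M$.

Fix a radial $\chi \in C_c^\infty(\DD_3)$ with $0 \le \chi \le 1$ and
$\chi = 1$ on $\DD_2$. For $(x_1, \dots, x_N) \in B(\CC)^N$, put
\[
    \zeta_{ai} = g_a^{-1}(x_i), \qquad
    \eta_{ai} = \overline{g_a^{-1}(\bar x_i)}, \qquad
    \chi_{ai} = \chi(\zeta_{ai}), \qquad
    \chi_{ai}^* = \chi(\eta_{ai}).
\]
The first two functions are holomorphic where they are defined. The last two
are extended by zero and are smooth. Define
\begin{gather*}
    W_a = 1 + \sum_j \chi_{aj}^2 + \sum_j (\chi_{aj}^*)^2,\\
    \sigma_a = \frac{1}{W_a}\sum_j \chi_{aj}^2 \, \delta_{\zeta_{aj}},
    \qquad
    \sigma_a^* = \frac{1}{W_a}\sum_j (\chi_{aj}^*)^2 \, \delta_{\eta_{aj}}.
\end{gather*}
These measures lie in the space $\mathcal P$ of measures of mass at most $1$
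on $\overline\DD_3$, which is compact and metrizable in the weak topology. If
complex conjugation permutes the $x_j$, then $\sigma_a^*$ is the mirror image
$\overline{\sigma_a}$ of $\sigma_a$. We apply Proposition~\ref{prop:family}
with $\phi = t\sum_a \dist(\sigma_a^*, \overline{\sigma_a})$, and regard all
of the above as functions on $X$.

Let $\Omega = \overline\DD_3 \times \mathcal P \times \mathcal P$, with points
$(z, \sigma, \sigma^*)$. For a continuous function $H$ on $\Omega$, put
$F_{ai} = \chi_{ai}^2 H(\zeta_{ai}, \sigma_a, \sigma_a^*)$. Define a measure
$\Pi_t$ on $\Omega$ by
\[
    \int H \, d\Pi_t = \frac{1}{N|\cT|}\sum_{a, i}\int F_{ai} \, d\nu.
\]
When the functions $F_{ai}$ are smooth, we also put
$E(H) = \limsup_t M^{-1}\sum_{a, i}\cE(F_{ai})$.

\begin{lemma}\label{lemma:transfer}
Suppose that $0 \le H \le 1$ and $E(H) < \infty$. Let $V \subseteq \CC$ be
open, and suppose that $H$ vanishes for $z$ outside a compact subset of $V$.
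There exist $u_t \in C_c^\infty(V)$ with $0 \le u_t \le 1$ and
$\limsup \Dir(u_t) \le E(H)$ such that, for all $\psi \in C_c^\infty(\CC)$,
\[
    \int \psi(z) H \, d\Pi_t - \int \psi u_t \, d\mu \longrightarrow 0.
\]
\end{lemma}
\begin{proof}
Let $u_{ai}(z)$ be the integral of $F_{ai}S$ over the fiber
$\{\zeta_{ai} = z\}$. This function is continuous outside a finite set, and
$0 \le u_{ai} \le 1$ by Proposition~\ref{prop:family}(i.). Since $S$ is
closed, every test form $\varpi$ of type $(0, 1)$ satisfies
\[
    \int_\CC \partial u_{ai} \wedge \varpi
    = \int_X \partial F_{ai} \wedge \zeta_{ai}^*\varpi \wedge S.
\]
The fibers have volume $1$, so the Cauchy--Schwarz inequality gives
$\Dir(u_{ai}) \le \cE(F_{ai})$.

Apply Proposition~\ref{prop:family}(iv.) to
$F_i = \sum_a \psi(\zeta_{ai})F_{ai}$. The summands have disjoint supports, so
$\sum_i \cE(F_i) \ll_\psi \sum_{a, i}(\cE(F_{ai}) + 1) \ll_{\psi, H} M$. The
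second integral in (iv.) equals $d^{-n}\sum_a \int \psi u_{ai} \, d\mu_a$.
Summing over $i$, we get
\[
    \Bigl| \int \psi(z)H \, d\Pi_t
    - \frac{1}{M}\sum_{a, i}\int \psi u_{ai} \, d\mu_a \Bigr|
    \ll_{\psi, H} \frac{(\varepsilon[K \colon \QQ]NM)^{1/2}}{N|\cT|}
    = \Bigl( \frac{\varepsilon d^n}{\theta} \Bigr)^{1/2},
\]
which tends to $0$ by~\eqref{eqn:scales}. Mollify each $u_{ai}$ so finely that
its support stays in $V$ and it changes by at most $1/t$ in $L^1(\mu_a)$. This
does not increase the Dirichlet integral. By~\eqref{eqn:continuity} and (H1),
we can now replace every $\mu_a$ by $\mu$ at the cost of an error that tends
to $0$. Take $u_t = M^{-1}\sum_{a, i}u_{ai}$. The bound for $\Dir(u_t)$
follows by convexity.
\end{proof}

For $H = 1$ we have $u_{ai} = \chi^2$. So the measures $\Pi_t$ have bounded
mass. After passing to a subsequence, they converge weakly to a measure $\Pi$
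whose $z$-marginal lies between $\chi^2\mu/2$ and $\chi^2\mu$. The functions
$u_t$ of Lemma~\ref{lemma:transfer} are uniformly bounded, so the lemma gives
\begin{equation}\label{eqn:transfer}
    \int_{z \in A} H \, d\Pi = \lim_{t \to \infty}\int_A u_t \, d\mu
    \qquad \text{for every Borel set } A \subseteq \CC.
\end{equation}

\begin{lemma}\label{lemma:support}
For $\Pi$-almost every point with $z \in \DD_2$, we have
$\sigma^* = \overline\sigma$ and $z \in \supp\sigma \subseteq \J$.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:family}(iii.) gives
$\int \dist(\sigma^*, \overline\sigma) \, d\Pi_t \le 1/t$, whence the first
claim. If $\zeta_{ai} \in \DD_2$, then
$\sigma_a(\CC) + \sigma_a^*(\CC) = 1 - 1/W_a \ge 1/2$. So
$\sigma(\CC) \ge 1/4$ almost everywhere on $\{z \in \DD_2\}$. By definition,
\[
    \int H(z, \sigma)\,\sigma(\CC) \, d\Pi_t
    = \iint H(y, \sigma) \, d\sigma(y) \, d\Pi_t
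\]
for continuous $H$. This identity passes to $\Pi$, and then to bounded Borel
functions $H$. Apply it to the indicator functions of
$\{z \notin \supp\sigma\}$ and of $\{z \notin \J\}$.
\end{proof}

To estimate energies, let $\mathcal A_a$ be the sum of the terms
$|d\zeta_{aj}|^2$ with $\zeta_{aj} \in \DD_3$ and of the terms
$|d\eta_{aj}|^2$ with $\eta_{aj} \in \DD_3$.
Proposition~\ref{prop:family}(i.) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eqn:area}
    \sum_a \int \mathcal A_a \ll M
    \quad \text{and} \quad
    |\partial \log W_a|^2 \ll \mathcal A_a/W_a.
\end{equation}

\subsection{Atoms}

Where $x_i$ and $x_j$ take values in the same sphere and $i \ne j$, put
$\ell_{ij} = d\log(x_j - x_i)$. Fix $s \in (0, 1/10)$. On the set
$\{\zeta_{ai} \in \DD_{3/2}\}$ define
\[
    \mathcal R_{ai} = \frac{1}{W_a^2}\sum_{j, l}|\ell_{ij} - \ell_{il}|^2,
\]
where $j$ and $l$ run over the indices for which $|\zeta_{aj} - \zeta_{ai}|$
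and $|\zeta_{al} - \zeta_{ai}|$ lie in $[s, 1/10]$. Put $\mathcal R_{ai} = 0$
elsewhere. The next lemma says that, up to similarity, the configuration
around $x_i$ is almost constant along $X$.

\begin{lemma}\label{lemma:rigidity}
We have $M^{-1}\sum_{a, i}\int \mathcal R_{ai} \ll_s D/d^n$.
\end{lemma}
\begin{proof}
Fix $\tau \in \cT$ and a component $X'$ of $X$. Let $I$ be the set of indices
$j$ for which $x_j$ maps $X'$ to the sphere of $\tau$, so that $|I| \le D$.
Let $e_j$ be the $S$-volume of the fibers of $x_j$ in $X'$. Fix $i \in I$.

Choose a smooth nondecreasing $P \colon \RR \to [0, 1]$ that vanishes on
$(-\infty, 0]$, equals $1$ near $+\infty$, and has positive derivative on
$[1/2, \log(1/s)]$. For $y \in \RR^{I \setminus \{i\}}$, put
$P_j = P(\rho - y_j)$ and $Q = 1 + \sum_j P_j$, and define
\[
    \mathcal L(y) = \int_\RR
    \bigl( \log Q - \mathbf 1_{\rho > 0}\log|I| \bigr) \, d\rho.
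\]
The integrand has compact support. We have
$\partial\mathcal L/\partial y_j = -\int P_j'/Q \, d\rho \in [-1, 0]$.
Integration by parts gives
$\int P_j''/Q \, d\rho = \int P_j'\sum_l P_l'/Q^2 \, d\rho$. So the Hessian of
$\mathcal L$ is the nonnegative form
\[
    \mathcal H_y(v) = \frac12\int_\RR \frac{1}{Q^2}
    \sum_{j, l}P_j'P_l'\,|v_j - v_l|^2 \, d\rho.
\]

Put $w_j = x_j - x_i$. For $\epsilon > 0$ consider the smooth functions
\[
    y_j = \frac12\log\frac{|w_j|^2 + \epsilon}{1 + \epsilon|w_j|^2}
\]
on $X'$. We have $dd^c y_j \le w_j^*\omega_\epsilon$ for a smooth probability
form $\omega_\epsilon$ on $\PP^1(\CC)$. The integral of
$w_j^*\omega_\epsilon \wedge S$ is the volume of the polar divisor of $w_j$,
which is at most $e_i + e_j$. By Stokes' theorem
$\int_{X'} dd^c(\mathcal L(y)) \wedge S = 0$, and therefore
\[
    \int_{X'}\mathcal H_y(\partial y)
    = -\sum_j \int_{X'}\frac{\partial\mathcal L}{\partial y_j}\,
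    dd^c y_j \wedge S
    \le \sum_{j \in I \setminus \{i\}}(e_i + e_j).
\]
By Fatou's lemma, the bound persists for $\epsilon = 0$. In that case
$y_j = \log|x_j - x_i|$ and $\partial y_j = \ell_{ij}/2$.

Suppose that $\zeta_{ai} \in \DD_{3/2}$ and that
$r_{g_a}/5 \le e^\rho \le 2r_{g_a}/5$. If $P_j \ne 0$, then
$\zeta_{aj} \in \DD_2$ by~\eqref{eqn:koebe}. So $Q \le W_a$. If $j$ occurs in
$\mathcal R_{ai}$, then $1/2 \le \rho - y_j \le \log(1/s)$, so $P_j' \gg_s 1$.
The cells are disjoint, and thus
$\sum_a \mathcal R_{ai} \ll_s \mathcal H_y(\partial y)$.

Summing over $i \in I$, the contribution of $X'$ and $\tau$ is
$\ll_s D\sum_{i \in I}e_i$. By Proposition~\ref{prop:family}(i.), the sum of
these bounds over $X'$ and $\tau$ is $DN|\cT| = MD/d^n$.
\end{proof}

\begin{prop}\label{prop:atoms}
For $\Pi$-almost every point with $z \in \DD_1$, we have $\sigma(\{z\}) > 0$.
\end{prop}
\begin{proof}
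If $D$ does not depend on $t$, then $W_a \le 2D + 1$. The closed condition
$\sigma(\{z\}) \ge 1/(2D + 1)$ then holds almost everywhere on
$\{z \in \DD_2\}$ for each $\Pi_t$, and hence for $\Pi$. By (H3) we may
therefore assume that $\J \ne \PP^1(\CC)$. Let $\beta$ and $\delta$ be as in
Lemma~\ref{lemma:translation}. By Lemma~\ref{lemma:support}, it is enough to
show that $z$ is isolated in $\supp\sigma$.

\textsc{Step 1: The test functions.}
Fix $\psi \in C_c^\infty(\DD_{1/10} \setminus \{0\})$ with $0 \le \psi \le 1$.
For $0 < |b| \le \beta$ and an integer $q \ge 2$, put
\begin{gather*}
    \vartheta = \chi(2z)\int \psi(y - z) \, d\sigma(y),
    \qquad
    \varphi(y) = \chi\Bigl( \frac{3(y - b)}{\delta b} \Bigr),\\
    \Phi = \Bigl( \int \varphi(y - z)^q \, d\sigma(y) \Bigr)^{1/q},
    \qquad
    H = \vartheta \cdot (1 - \chi(8\Phi)).
\end{gather*}
As $H$ vanishes for $\Phi \le 1/4$, the associated functions $F_{ai}$ are
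smooth. We claim that
\begin{equation}\label{eqn:claim}
    E(H) \ll 1.
\end{equation}
Here and in the rest of this proof, implied constants may depend on $\psi$,
but not on $b$ or $q$.

Fix $a$ and $i$, and drop $a$ from the notation. We may work where
$\zeta_i \in \DD_{3/2}$ and $\Phi \ge 1/4$. Put $b_j = \zeta_j - \zeta_i$.
Apart from their contribution to $W$, only indices with
$s \le |b_j| \le 1/10$ enter $\vartheta$ and $\Phi$, where $s > 0$ depends on
$b$ and $\psi$. These indices have $\chi_j = 1$. By~\eqref{eqn:area},
\begin{equation}\label{eqn:theta}
    |\partial\vartheta|^2 \ll |d\zeta_i|^2 + \mathcal A/W.
\end{equation}
Moreover,
\[
    \partial\Phi = \sum_j p_j \, \partial(\varphi(b_j))
    - \frac{\Phi}{q}\,\partial\log W,
    \qquad
    p_j = \frac{\varphi(b_j)^{q - 1}}{W\Phi^{q - 1}}.
\]
We have $p_j \le 4^q/W$, and $\sum_j p_j \le 1$ by H\"older's inequality.

Write $x_j - x_i = b_j\Gamma(\zeta_i, \zeta_j)$, where $\Gamma$ is the
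difference quotient of $g_a$. By~\eqref{eqn:koebe} and Cauchy's estimate, the
partial derivatives of $\log\Gamma$ have modulus at most $1$ on $\DD_3^2$. So
\[
    |\ell_{ij} - db_j/b_j|
    \le |d\zeta_i| + |d\zeta_j|
    \le 2|d\zeta_i| + \tfrac{1}{10}|db_j/b_j|.
\]
This has two consequences. First,
$|\partial(\varphi(b_j))| \ll |db_j/b_j| \ll |\ell_{ij}| + |d\zeta_i|$.
Second, $|\ell_{il}| \ll |d\zeta_i| + |d\zeta_l|$ whenever $\psi(b_l) \ne 0$.
Since $\vartheta \le W^{-1}\sum_l \psi(b_l) \le 1$, we find
\begin{align*}
    \vartheta\sum_j p_j|\ell_{ij}|^2
    &\le \frac{2}{W}\sum_l \psi(b_l)|\ell_{il}|^2
    + \frac{2}{W}\sum_{j, l}p_j\psi(b_l)|\ell_{ij} - \ell_{il}|^2\\
    &\ll |d\zeta_i|^2 + \mathcal A/W + 4^q\mathcal R_i.
\end{align*}
By convexity and~\eqref{eqn:area}, the same bound holds for
$\vartheta^2|\partial\Phi|^2$. Together with~\eqref{eqn:theta}, this gives
\[
    |\partial F_{ai}|^2
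    \ll \chi_{ai}^2\bigl( |d\zeta_{ai}|^2 + \mathcal A_a/W_a \bigr)
    + 4^q\mathcal R_{ai}.
\]
The sum over $i$ of the first term is at most $2\mathcal A_a$. For fixed $b$
and $q$, the second term contributes nothing to $E(H)$, by
Lemma~\ref{lemma:rigidity} and~\eqref{eqn:scales}. So~\eqref{eqn:claim}
follows from~\eqref{eqn:area}.

\textsc{Step 2: Isolation.}
The function $\varphi$ is supported in $\DD(b, \delta|b|)$, and
$\supp\sigma \subseteq \J$. So $H$ vanishes almost everywhere on
$\{z \in Z_b\}$. Apply Lemma~\ref{lemma:translation} to the functions $u_t$
and let $t \to \infty$. By~\eqref{eqn:transfer} and~\eqref{eqn:claim},
\[
    \int_{z \in G_m} H \, d\Pi \ll \bigl( d^{-m}\log(1/|b|) \bigr)^{1/2}
    \qquad \text{if } |b| \le \beta^m.
\]
Let $\Omega_b$ be the event that $\supp\sigma$ meets
$\DD(z + b, \delta|b|/2)$. On $\Omega_b$ we have $\Phi \to 1$ and
$H \to \vartheta$ as $q \to \infty$. By Fatou's lemma, the same bound holds for
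the $\vartheta\Pi$-measure of $\Omega_b \cap \{z \in G_m\}$.

Choose a finite subset $\mathcal B$ of the annulus
$\{\beta^2 \le |b| \le 1\}$ such that the disks $\DD(b, \delta|b|/2)$ with
$b \in \mathcal B$ cover the annulus. Then
\[
    \sum_{k \ge 1}\ \sum_{b \in \beta^{2k}\mathcal B}\ \sum_{m = k}^{2k}
    (\vartheta\Pi)\bigl( \Omega_b \cap \{z \in G_m\} \bigr)
    \ll \sum_{k \ge 1}k^{3/2}d^{-k/2} < \infty.
\]
By the Borel--Cantelli lemma and Lemma~\ref{lemma:good-times},
$\vartheta\Pi$-almost every point lies in only finitely many of these events
$\Omega_b$. The corresponding disks cover a punctured neighborhood of $z$, so
$z$ is isolated in $\supp\sigma$.

Finally, let $\psi$ run through a sequence whose sets of positivity exhaust
$\DD_{1/10} \setminus \{0\}$. If $z \in \DD_1$ and $\vartheta = 0$ for all of
them, then $z$ is again isolated.
\end{proof}

\subsection{The current}

For an injective holomorphic $g \colon \DD_4 \to \CC$, put
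$\hat g(z, w) = (g(z), \overline{g(\bar w)})$. We write $\|\Sigma\|$ for the
trace measure of a positive current $\Sigma$.

\begin{prop}\label{prop:current}
There exist a positive $(1, 1)$-current $\Sigma$ on $\CC^2$, a finite measure
$\kappa$ on $\CC$, and a Borel function $\varrho \ge 0$ that is positive
$\mu$-almost everywhere on $\DD_1$, with the following property. If
$g \colon \DD_4 \to \CC$ is holomorphic and $f_0^m \circ g = \mathrm{id}$ for
some $m$, then
\begin{itemize}
    \item[(i.)] $\|\hat g^*\Sigma\|(\DD_3^2) \ll 1$;
    \item[(ii.)] $|\langle \hat g^*\Sigma, d\varpi \rangle|^2
    \ll \|\varpi\|_\infty^2\,\kappa(g(\DD_3))$ for every smooth $1$-form
    $\varpi$ with compact support in $\DD_3^2$;
    \item[(iii.)] $\bigl( \int_{\DD_2}\varrho \circ g \, d\mu \bigr)^2
    \ll \|\hat g^*\Sigma\|(\DD_3^2) + \kappa(g(\DD_3))$.
\end{itemize}
The implied constants do not depend on $g$.
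\end{prop}
\begin{proof}
Put $v_{aij} = \chi_{ai}\chi_{aj}^*W_a^{-1/2}$. Then
$\sum_j v_{aij}^2 \le 1$ and $\sum_i v_{aij}^2 \le 1$. For a form $\varpi$ on
$\CC^2$ and a function $\psi$ on $\CC$, define
\begin{align*}
    \langle \Sigma_t, \varpi \rangle
    &= \frac{1}{M}\sum_{a, i, j}\int v_{aij}^2\,
    (\zeta_{ai}, \eta_{aj})^*\varpi \wedge S,\\
    \int \psi \, d\kappa_t
    &= \frac{1}{M}\sum_{a, i, j}\int \psi(\zeta_{ai})\,|\partial v_{aij}|^2.
\end{align*}
The product rule and~\eqref{eqn:area} give
$\sum_{i, j}|\partial v_{aij}|^2 \ll \mathcal A_a$, so the measures $\kappa_t$
have bounded mass. If $\varpi$ is the pullback of a nonnegative $2$-form
$\varpi_0$ on $\CC$ by either projection, then
$\langle \Sigma_t, \varpi \rangle \le \int \varpi_0$ by
Proposition~\ref{prop:family}(i.). So the currents $\Sigma_t$ have bounded
mass and satisfy (i.). Pass to a subsequence along which
$\Sigma_t \to \Sigma$ and $\kappa_t \to \kappa$. Then (i.) holds.

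Since $S$ is closed, Stokes' theorem gives
\[
    \langle \Sigma_t, d\varpi \rangle
    = -\frac{2}{M}\sum_{a, i, j}\int dv_{aij} \wedge v_{aij}
    (\zeta_{ai}, \eta_{aj})^*\varpi \wedge S.
\]
We apply this to $\hat g_*\varpi$ and use the Cauchy--Schwarz inequality
together with (i.) for $\Sigma_t$. Letting $t \to \infty$ yields (ii.).

Let $\varrho\mu$ be the $z$-marginal of the measure $\sigma(\{z\})\Pi$. By
Proposition~\ref{prop:atoms}, $\varrho > 0$ almost everywhere on $\DD_1$.
Define $\Theta$ by $\Theta(\hat g(z, w)) = \chi(z)\chi(w)$, extend it by zero,
and put $H = \int \Theta(z, w) \, d\sigma^*(w)$. Then
$F_{ai} = \sum_j v_{aij}^2\Theta_{aij}$ with
$\Theta_{aij} = \Theta(\zeta_{ai}, \eta_{aj})$, and
\[
    |\partial F_{ai}|^2
    \le 2\sum_j v_{aij}^2|\partial\Theta_{aij}|^2
    + 8\sum_j \Theta_{aij}^2|\partial v_{aij}|^2.
\]
Hence $E(H) \ll \|\hat g^*\Sigma\|(\DD_3^2) + \kappa(g(\DD_3))$.

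We have $\Theta(z, \bar z) = 1$ for $z \in g(\DD_2)$, and
$\sigma^* = \overline\sigma$ almost everywhere by the proof of
Lemma~\ref{lemma:support}. So $H \ge \sigma(\{z\})$ almost everywhere on
$\{z \in g(\DD_2)\}$. Take $u_t$ from Lemma~\ref{lemma:transfer} with
$V = g(\DD_4)$. By~\eqref{eqn:transfer} and Lemma~\ref{lemma:poincare}(i.),
\[
    \int_{\DD_2}\varrho \circ g \, d\mu
    \le d^m\int H \, d\Pi
    = \lim_{t \to \infty}\int_{\DD_4}u_t \circ g \, d\mu
    \ll E(H)^{1/2}.
\]
This proves (iii.).
\end{proof}

\section{Proofs}\label{sec:proofs}

The lower bounds of the introduction are consequences of
Theorem~\ref{thm:technical} below. Its proof needs one more tool. The
\textit{Lelong number} of a positive closed $(1, 1)$-current $\Sigma$ at a
point of $\CC^2$ is the limit, as $r \to 0$, of its mass in the ball of radius
$r$ about that point divided by $\pi r^2$. This limit always exists.

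\begin{thm}[Siu, \cite{Siu74}]\label{thm:siu}
Let $\Sigma$ be a positive closed $(1, 1)$-current on an open subset of
$\CC^2$ and let $c_1 > 0$. The points where its Lelong number is at least
$c_1$ form a closed analytic subset of dimension at most $1$.
\end{thm}

\begin{thm}\label{thm:technical}
Let $f_0 \in \CC(T)$ have degree $d \ge 2$ and a Julia set $\J$ that is not
contained in a circle. Let $D \in \NN$. There exist $C > 0$ and a neighborhood
$\mathcal U$ of $f_0$ in the space of maps of degree $d$ with the following
property. Let $K$ be a number field, let $f \in K(T)$ have degree $d$, and let
$\theta$ be the proportion of embeddings $\tau \colon K \to \CC$ with
$\tau(f) \in \mathcal U$. Then only finitely many $\alpha$ satisfy
\[
    [\Ktr(\alpha) \colon \Ktr] \le D
    \quad \text{and} \quad
    \hat h_f(\alpha) < C\theta/D.
\]
If $\J \ne \PP^1(\CC)$, then $C$ and $\mathcal U$ can be chosen independently
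of $D$.
\end{thm}
\begin{proof}
Suppose not. Taking $C = 1/t$ and a shrinking sequence of neighborhoods, we
obtain data satisfying (H1)--(H3). Let $\Sigma$, $\kappa$ and $\varrho$ be as
in Proposition~\ref{prop:current}. Choose $c_0 > 0$ such that
$A = \{\varrho \ge c_0\}$ has positive $\mu$-measure. By the
Lebesgue--Besicovitch theorem, there is a $\mu$-density point $z_0$ of $A$
that satisfies Lemma~\ref{lemma:good-times} and is not an atom of $\kappa$.

For $m$ in an infinite set, we have regular branches $g_m$ of order $m$ with
$z_0 \in g_m(\DD_1)$ and $r_{g_m} \to 0$. By~\eqref{eqn:disks}, the set
$g_m(\DD_4)$ lies in the disk $\DD(z_0, 6r_{g_m})$, whose measure is at most
$d^{-m}$. Hence
\begin{equation}\label{eqn:zoom}
    \kappa(g_m(\DD_3)) \to 0
    \quad \text{and} \quad
    \mu(\DD_2 \setminus g_m^{-1}(A))
    = d^m\mu(g_m(\DD_2) \setminus A) \to 0.
\end{equation}
By Proposition~\ref{prop:current}(i.), a subsequence of $\hat g_m^*\Sigma$
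converges on $\DD_3^2$ to a positive current $\Sigma_\infty$. This current is
closed by Proposition~\ref{prop:current}(ii.) and~\eqref{eqn:zoom}.

Let $g$ be a regular branch of $f_0$ with $g(\DD_4) \subseteq \DD_2$. Apply
Proposition~\ref{prop:current}(iii.) to $g_m \circ g$ and let $m \to \infty$.
By~\eqref{eqn:zoom}, the lower limit of the left-hand side is at least
$c_0^2\mu(\DD_2)^2$, and the term involving $\kappa$ tends to $0$. So
\[
    \|\hat g^*\Sigma_\infty\|(\overline\DD_3 \times \overline\DD_3)
    \gg c_0^2,
\]
uniformly in $g$. For $\mu$-almost every $z \in \DD_1$,
Lemma~\ref{lemma:good-times} provides such branches with $z \in g(\DD_1)$ and
$r_g$ arbitrarily small. By~\eqref{eqn:koebe} and~\eqref{eqn:disks}, the mass
of $\Sigma_\infty$ in the ball of radius $9r_g$ about $(z, \bar z)$ is
$\gg c_0^2r_g^2$. Thus the Lelong number of $\Sigma_\infty$ at $(z, \bar z)$
is at least some $c_1 > 0$ independent of $z$.

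These points $z$ are dense in $\J \cap \DD_1$. By Theorem~\ref{thm:siu}, a
nonzero holomorphic function $\Xi$ near $(0, 0)$ satisfies
$\Xi(z, \bar z) = 0$ for all $z \in \J$ near $0$. The real analytic function
$\Xi(z, \bar z)$ is not identically zero, and $0 \in \J$. This contradicts
Lemma~\ref{lemma:spiral}(ii.).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:general}
and~\ref{thm:classification}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eqn:inclusion}, it is enough to treat $\Ktr$ for all $K$.

First, let $c \in \CC$ and suppose that the Julia set $\J$ of $T^2 + c$ lies
on a circle. We claim that $c = 0$ or $c \in (-\infty, -2]$. Since $\J$ is
infinite and $\J = -\J$, the circle is either centered at $0$ or a line
through $0$. Its image, which is a circle centered at $c$ or a ray from $c$,
meets it in infinitely many points. In the first case this forces $c = 0$. In
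the second case the line is $\RR$ and $c \in \RR$. Put $x = \max\J > 0$. The
preimages of $-x$ are real, so $c \le -x$. The preimages of $x$ lie in
$[-x, x]$, so $2x \le x - c \le x^2$. Thus $c \le -x \le -2$, as claimed.

Theorem~\ref{thm:technical} therefore applies, uniformly in $D$, to $T^2 + c$
for every $c$ in the compact set
\[
    \mathcal C = \{c \in \CC \colon |c| \le 2, \ |c(c + 2)| \ge 1/8\}.
\]
Cover these maps by finitely many of the resulting neighborhoods
$\mathcal U_1, \dots, \mathcal U_k$, with constants $C_1, \dots, C_k$.

Now let $f(T) = T^2 + c \in K[T]$ be PCF with $c \notin \{-2, 0\}$. A relation
$f^j(0) = f^l(0)$ with $j > l$ is a monic equation for $c$ over $\ZZ$. Every
conjugate of $f$ has bounded critical orbit, so $|\tau(c)| \le 2$ for all
$\tau$. Hence $c(c + 2)$ is a nonzero algebraic integer whose conjugates have
modulus at most $8$. Its norm has modulus at least $1$, so
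$\tau(c) \in \mathcal C$ for at least half of the embeddings $\tau$. For one
of the neighborhoods we thus have $\theta \ge 1/(2k)$. The theorem holds with
$C = \min_j C_j/(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $K_0$ be the smallest number field with $f \in K_0(T)$. Apply
Theorem~\ref{thm:technical} with $f_0 = \tau(f)$. For every $K \supseteq K_0$,
a proportion $1/[K_0 \colon \QQ]$ of the embeddings of $K$ agree with $\tau$
on $K_0$. So $\theta \ge 1/[K_0 \colon \QQ]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Theorem~\ref{thm:technical} with $f_0 = \tau(f)$ shows that (i.) implies
(ii.), and (ii.) clearly implies (iii.).

Suppose that (i.) fails. Each of the finitely many maps $\tau(f)$ has only
finitely many nonrepelling cycles. So all but finitely many periodic points of
$f$ are sent into the corresponding Julia set by every embedding
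$\overline\QQ \to \CC$. Fix three such points
$\alpha_1, \alpha_2, \alpha_3 \in \overline\QQ$. The cross-ratio of any fourth
one with these three is real under every embedding, so it lies in $\Qtr$.
Hence $\Ktr(\alpha_1, \alpha_2, \alpha_3)$ contains infinitely many periodic
points, and (iii.) fails.
\end{proof}

\end{document}
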